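# Optimal relative approximations and relative crossing numbers in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every planar point set has a relative $(p,\varepsilon)$-approximation for halfplanes of size $O(1/(p\varepsilon^{4/3}))$, and that this is optimal for all $p$ and $\varepsilon$. The main step is a two-colouring in which every halfplane containing $k$ points has discrepancy $O(k^{1/4})$, independently of the total number $n$ of points. We also show that the optimal relative crossing number of planar spanning trees is $\Theta(\min\{k,\sqrt{k\log(2n/k)}\})$. In three dimensions we improve the size of relative approximations to $O(\log(2/p)/(p\varepsilon^{3/2}))$, and show that neither planar theorem has an exact analogue.

## 1. Introduction

For a finite set $Q$ and a halfspace $h$, put $\overline Q(h)=|Q\cap h|/|Q|$. For $0<p,\varepsilon<1$, a nonempty subset $Z\subseteq P$ is a *relative $(p,\varepsilon)$-approximation* of $P$ if
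$$|\overline Z(h)-\overline P(h)|\le\varepsilon\max\{\overline P(h),p\}\qquad\text{for every halfspace }h.$$
A *colouring* is a map $\chi:P\to\{-1,1\}$, and $\chi(A)=\sum_{a\in A}\chi(a)$. A set *cuts* an edge if it contains exactly one of its endpoints. Throughout, $n=|P|$, $\log=\log_2$, and all implied constants are absolute.

### Previous results

Har-Peled and Sharir [HS] proved that every planar set has:

- a spanning tree in which a halfplane with $k$ points cuts $O(\sqrt k\log(2n/k))$ edges;
- a colouring in which such a halfplane has discrepancy $O(k^{1/4}\log n)$;
- a relative $(p,\varepsilon)$-approximation of size $O\big(\frac1{p\varepsilon^{4/3}}\log^{4/3}\frac1{p\varepsilon}\big)$.

They asked whether the first bound can be reduced to $O(\sqrt k)$, and whether such trees exist in three dimensions.

To my knowledge, these remain the best planar bounds, apart from a minor refinement of the first that is mentioned in [HS]. The later size-sensitive bounds of Ezra [E2] and Dutta and Ghosh [DG] (see also [DEG]) apply to more general set systems, but are slightly weaker for halfplanes. For weighted samples, Ezra [E1] obtained size $O((\log\log\frac1p+\log\frac1\varepsilon)/(p\varepsilon^2))$.

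Mulzer and Werner [MW] proved a lower bound $\Omega(\log(n/k)/\log\log(n/k))$ for shallow partitions with $k\ge\log n$. Their argument also applies to spanning trees and so rules out $O(\sqrt k)$, but it does not determine the correct order. Shallow crossing numbers are also the subject of the thesis [O], which I have not been able to consult.

In $\mathbb R^3$, [HS] obtained total size $O\big(\frac1{p\varepsilon^{3/2}}\log^{3/2}\frac1{p\varepsilon}\big)$, using a sequence of sets in place of a single approximation. The single-set bound of [DG] is somewhat larger.

### New results

**Theorem 1.** Let $P\subset\mathbb R^2$ be finite and nonempty.

(a) There is a colouring with $|\chi(P\cap h)|=O(|P\cap h|^{1/4})$ for every halfplane $h$.

(b) For every integer $m\ge1$ there is a nonempty $Z\subseteq P$ with $|Z|\le m$ and
$$|\overline Z(h)-\overline P(h)|=O\big(\overline P(h)^{1/4}m^{-3/4}+m^{-1}\big)$$
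for every halfplane $h$. In particular, $P$ has a relative $(p,\varepsilon)$-approximation of size $O(1/(p\varepsilon^{4/3}))$.

(c) For all $0<p,\varepsilon<1$ there is a planar set all of whose relative $(p,\varepsilon)$-approximations have size $\Omega(1/(p\varepsilon^{4/3}))$.

**Theorem 2.** Put $\Phi(n,k)=\min\{k,\sqrt{k\log(2n/k)}\}$.

(a) Every set of $n$ points in the plane has a spanning path such that, for all $k\ge1$, every halfplane containing $k$ points cuts $O(\Phi(n,k))$ edges.

(b) For all $1\le k\le n/2$ there is a planar $n$-point set such that, for every spanning tree, some halfplane containing at most $k$ points cuts $\Omega(\Phi(n,k))$ edges.

**Theorem 3.** In $\mathbb R^3$ the following hold.

(a) Every finite set has a relative $(p,\varepsilon)$-approximation of size $O(\log(2/p)/(p\varepsilon^{3/2}))$.

(b) For arbitrarily small $p$, some sets require size $\Omega\big(\frac{\log(1/p)}{p\log\log(1/p)}\big)$ when $\varepsilon=1/2$.

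(c) There is no $\eta>0$ for which every $n$-point set has a spanning tree in which, for all $k$, every halfspace with $k$ points cuts at most $k^{1-\eta}n^{o(1)}$ edges.

As in [HS], we split a planar set into depth layers and arrange each layer as a binary tree of small groups. The factor $\log n$ in [HS] arises because errors accumulate along paths of this tree. We prevent this in two ways. We choose the tree so that the influence of a group on the *variation* of the error in a descendant decays geometrically. We then use a few elements of each group to keep the *accumulated* error from growing.

## 2. Tools and duality

We use the following known results.

**Partial colouring [LM].** Let $x\in[-1,1]^m$, let $v_j\in\mathbb R^m$, and let $c_j\ge0$ satisfy $\sum_je^{-c_j^2/16}\le m/16$. Then some $x'\in[-1,1]^m$ has at least $m/2$ coordinates equal to $\pm1$ and satisfies $|\langle x'-x,v_j\rangle|\le c_j\|v_j\|_2$ for all $j$.

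**Packing [H; M3, §5.3].** Let $1\le\delta\le s$. A family of halfplane subsets of an $s$-point set, with pairwise symmetric differences of size at least $\delta$, has $O((s/\delta)^2)$ members.

**Spanning trees [CW].** Every planar $s$-point set has a spanning tree in which every halfplane cuts $O(\sqrt s)$ edges.

For a finite set $\mathcal L$ of non-vertical lines (planes, in $\mathbb R^3$), let $S(q)$ be the set of members passing through or below the point $q$. By duality, the last two results also apply to the sets $S(q)$.

**Reduction to the sets $S(q)$.** Let $P\subset\mathbb R^d$ with $d\in\{2,3\}$. For upper bounds we may assume general position, since a small perturbation preserves all existing halfspace subsets. Place the origin $o$ at a centerpoint, so that every closed halfspace containing $o$ contains at least $n/(d+1)$ points. Choose coordinates with $z_d\ne0$ for all $z\in P\setminus\{o\}$, and split these points into $P^+$ and $P^-$ by the sign of $z_d$.

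A closed halfspace missing $o$ has the form $\{z:\langle q,z\rangle\ge1\}$. For $z\in P^+$, membership means
$$q_d\ge\Big(1-\sum_{i<d}q_iz_i\Big)\Big/z_d .$$
Thus $P^+$ can be identified with a set $\mathcal L$ so that halfspaces missing $o$ induce exactly the sets $S(q)$. After a reflection, the same holds for $P^-$.

The next lemma is a variant of Matoušek's chaining argument [M2]. For one order, the weaker conclusion $O(m^{1/4})$ was recently proved by Smirnov [S]. We need the additional decay for short intervals.

**Lemma 4.** Let $A$ be a set of $m$ lines with two linear orders. There is a colouring of $A$ such that
$$|\chi(J\cap S(q))|\le C_0(m|J|)^{1/8}$$
for every point $q$ and every $J\subseteq A$ that is consecutive in one of the orders. Here $C_0$ is an absolute constant.

*Proof.* For each order and each power of two $s\le m$, consider the $\lfloor m/s\rfloor$ aligned dyadic runs of $s$ consecutive lines.

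Fix a run $D$. For $\delta=1,2,4,\dots,s$, let $\mathcal F_\delta$ be a maximal family of sets $D\cap S(q)$ with pairwise distances at least $\delta$. Put $\mathcal F_{2s}=\{\emptyset\}$. Each $F\in\mathcal F_\delta$ has a parent $F'\in\mathcal F_{2\delta}$ with $|F\triangle F'|\le2\delta$. Give the vector $\mathbf 1_F-\mathbf 1_{F'}$ the threshold $c\ge 0$ defined by
$$e^{-c^2/16}=\min\{1,(\delta/\delta_s)^3\},\qquad \delta_s=R(ms)^{1/4},$$
where $R$ is a constant. By the packing bound, the sum of $e^{-c^2/16}$ over all vectors is
$$O\Big(\sum_s\frac ms\sum_\delta\frac{s^2}{\delta^2}\min\{1,(\delta/\delta_s)^3\}\Big)=O\Big(\sum_s\frac{ms}{\delta_s^2}\Big)=O(m/R^2).$$
For large $R$, partial colouring therefore applies from any starting point $x$.

The family $\mathcal F_1$ contains every set $D\cap S(q)$. Telescoping along parents, the sum of $x'-x$ over such a set has absolute value
$$O\Big(\sum_{\delta<\delta_s}\sqrt{\delta\log(\delta_s/\delta)}\Big)=O(\sqrt{\delta_s})=O((ms)^{1/8}).$$
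The set $J$ is a disjoint union of runs, at most two of each size $s\le|J|$. Hence the sum of $x'-x$ over $J\cap S(q)$ is $O((m|J|)^{1/8})$ in absolute value.

Start from $x=0$ and repeat on the coordinates not yet equal to $\pm1$, with the induced orders. Their number at least halves in each round, so the errors form a geometric series. ∎

## 3. Shallow sets of lines as interval systems

Call $\mathcal L$ *$k$-shallow* if each of its lines belongs to some $S(q)$ with $|S(q)|\le k$. In this section $\mathcal L$ is $k$-shallow and $|\mathcal L|\ge3k$. We regard lines as affine functions.

### Intervals

Fix finitely many points, called *queries*, that realize all the sets $S(q)$. Choose $M$ so that their abscissae lie in $(-M,M)$. Take the queries with $|S(q)|\le k$, together with two points with abscissae $\pm M$ lying strictly below all lines. Let $\gamma:[-M,M]\to\mathbb R$ be the concave function whose graph is the upper hull of these points. Define
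$$I_\ell=\{x:\ell(x)\le\gamma(x)\},\qquad B(x)=\{\ell:x\in I_\ell\}=S((x,\gamma(x))).$$
Each $I_\ell$ is a nonempty closed interval in $(-M,M)$. A line passing through or below a point of a segment passes through or below one of its endpoints. Therefore
$$|B(x)|\le2k\quad\text{for all }x.\tag{1}$$

**Lemma 5.** Let $q=(x,y)$ be a query.

(i) If $y\le\gamma(x)$, then $S(q)\subseteq B(x)$. Moreover, if $\ell\in S(q)$ and $I_{\ell'}\supseteq I_\ell$, then $\ell'\in S(q)$.

(ii) If $y>\gamma(x)$, then $B(x)\subseteq S(q)$. Moreover, there are $s<x<t$ in $[-M,M]$ such that every $\ell\notin B(s)\cup B(t)$ satisfies
$$\ell\in S(q)\iff I_\ell\subset(s,t).$$

*Proof.* The two inclusions are immediate. In (i), we have $\ell'\le\gamma=\ell$ at the endpoints of $I_\ell$. Hence $\ell'\le\ell$ on $I_\ell$, which contains $x$.

For (ii), choose $t\in(x,M]$ to maximize the slope of the line $\tau$ through $q$ and $(t,\gamma(t))$. Then $\gamma\le\tau$ on $[x,M]$. Suppose that $I_\ell$ lies to the right of $x$ and misses $t$. The affine function $\ell-\tau$ is positive at $t$ and nonpositive on $I_\ell$. So it is negative at $x$ if $I_\ell$ lies to the left of $t$, and positive at $x$ if $I_\ell$ lies to the right of $t$. This proves the equivalence for such $\ell$.

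Choose $s$ symmetrically. Finally, if $I_\ell$ contains $x$ and misses $s$ and $t$, both sides of the equivalence hold. ∎

### Blocks

Count each interval as having two endpoints, even if they coincide. By (1), at most $4k$ endpoints share a position. We can therefore cut $[-M,M]$ into closed *blocks*, each containing between $6k$ and $16k$ endpoints. To do so, scan from left to right, close a block once it has at least $6k$ endpoints, and merge any remainder into the last block. The block boundaries are called *gates*. We choose them so that no gate is an endpoint of an interval.

A line is *local* to a block if its interval lies inside that block. At most $4k$ intervals contain one of the two gates of a block, and each of them has at most one endpoint in the block. Hence **every block has at least $k$ local lines**. Also, at most $16k+2k=18k$ intervals meet any block.

### Trees of blocks

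We use binary trees of the following form. A node $v$ has a *slab* $T_v$, which is a union of consecutive blocks, and a *pivot* block $\Delta_v\subseteq T_v$. The root slab is $[-M,M]$. The blocks of $T_v$ to the left of the pivot, if there are any, form the slab of the left child. The right child is defined likewise. Thus every block is the pivot of exactly one node.

The *groups*
$$A_v=\{\ell:I_\ell\subset T_v,\ I_\ell\cap\Delta_v\ne\emptyset\}$$
partition $\mathcal L$, and $|A_v|\le18k$. Each group has a *left order*, by increasing left endpoint, and a *right order*, by decreasing right endpoint. Ties are broken arbitrarily. Since all intervals of $A_v$ meet $\Delta_v$,
$$x\notin\operatorname{int}\Delta_v\ \Longrightarrow\ A_v\cap B(x)\text{ is a prefix of one of the two orders.}\tag{2}$$

The lines whose intervals meet $T_v$ are of three kinds:

- those with $I_\ell\subset T_v$, which make up the groups of $v$ and its descendants;
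- the set $H_v$ of those with $I_\ell\supset T_v$;
- the set $E_v$ of those with exactly one endpoint in $T_v$.

All lines of $H_v\cup E_v$ belong to groups of proper ancestors of $v$.

## 4. Colouring a shallow set

**Proposition 6.** Every $k$-shallow set $\mathcal L$ has a colouring such that, for all $q$,
$$|\chi(S(q))|=O\big(k^{1/4}\log(2+|S(q)|/k)\big).$$

*Proof.* Put $b=\lceil C_0(18k)^{1/4}\rceil$. Increasing $k$ to an absolute constant if necessary, assume $k\ge5b+1$. If $|\mathcal L|<3k$, apply Lemma 4. Otherwise use the structure of Section 3.

**Step 1: choosing the tree.** We choose the pivots from the top down. Once $\Delta_v$ is chosen, divide $A_v$ into three parts.

- The *guards* are the lines that are among the first $b$ in at least one of the two orders. There are at most $2b$ of them.
- The *ballast* consists of $3b+1$ lines that are local to $\Delta_v$ and are not guards.
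- The *core* consists of the remaining lines.

Define a measure $\mu_v$ on the set of blocks as the sum of three contributions.

- Each endpoint of a core line gives mass $1/(18k)$ to its block.
- Each endpoint of a guard gives mass $1/b$ to its block.
- Each block $r\ge1$ positions away from $\Delta_v$ receives mass $r^{-2}$.

The total mass is at most $2+4+4=10$.

Write $u\prec v$ if $u$ is a proper ancestor of $v$, and let $d(u,v)$ be the distance in the tree. Choose $\Delta_v$ to be a weighted median of the blocks of $T_v$ for the measure
$$w_v=\sum_{u\prec v}(3/2)^{d(u,v)}\mu_u .$$
This means that each child slab has at most half of the $w_v$-mass of $T_v$. For a child $v'$ we get
$$w_{v'}(T_{v'})\le\tfrac32\big(\tfrac12w_v(T_v)+10\big).$$
The measure at the root is zero, so by induction $w_v(T_v)\le60$. Consequently
$$\mu_u(T_v)\le60\,(2/3)^{d(u,v)}\qquad\text{whenever }u\prec v.\tag{3}$$

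**Step 2: colouring the cores.** Colour each core by Lemma 4, using its left and right orders. For every consecutive subset $J$ of a core and every point $q$,
$$|\chi(J\cap S(q))|\le b\,\big(|J|/(18k)\big)^{1/8}\le b.\tag{4}$$

We claim that there is $D=O(b)$ such that, however the other lines are coloured,
$$|\chi(E_v\cap S(q))|\le D\qquad\text{for all }v\text{ and }q.\tag{5}$$
Let $u\prec v$, and suppose that $T_v$ lies to the left of $\Delta_u$; the other case is symmetric. Then $A_u\cap E_v$ consists of the lines of $A_u$ whose left endpoints lie in $T_v$. It contains no ballast and at most $b\mu_u(T_v)$ guards. Its core lines are consecutive in the left order of the core, and there are at most $18k\mu_u(T_v)$ of them. By (4),
$$|\chi(A_u\cap E_v\cap S(q))|\le b\big(\mu_u(T_v)^{1/8}+\mu_u(T_v)\big).$$
Summing over $u$ and using (3) proves (5).

**Step 3: colouring the guards.** Proceed from the top down. The set $H_v$ contains no ballast, so it is already coloured when we reach $v$. Give all guards of $A_v$ the colour
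$$\sigma_v=\begin{cases}-1&\text{if }\chi(H_v)\ge0,\\+1&\text{otherwise.}\end{cases}$$
For a gate $x$, put $g_v(x)=\chi(A_v\cap B(x))$. No ballast line contributes to this sum. If some core line contributes, then by (2) at least $b$ guards contribute. By (4), the core's contribution has absolute value at most $b$. In all cases, therefore,
$$0\le\sigma_vg_v(x)\le3b.\tag{6}$$

For a gate $x\in T_v$, put
$$f_v(x)=\sum_{u\prec v}g_u(x)=\chi(H_v)+\chi(E_v\cap B(x)).$$
By (5), $|f_v(x)-\chi(H_v)|\le D$.

We show by induction that $|f_v(x)|\le D+3b$. At the root, $f_v=0$. Suppose the bound holds at $v$ and $\chi(H_v)\ge0$. Then $f_v(x)\ge-D$, so (6) gives
$$-D-3b\le f_v(x)+g_v(x)\le f_v(x)\le D+3b.$$
The case $\chi(H_v)<0$ is symmetric. Since $f_{v'}=f_v+g_v$ at the gates of a child $v'$, the induction is complete. It follows that
$$|\chi(H_v)|\le2D+3b\qquad\text{for every }v.\tag{7}$$

**Step 4: colouring the ballast.** The core and guards of a group have total colour at most $3b$ in absolute value. We can therefore colour its $3b+1$ ballast lines so that $\chi(A_v)=0$ if $|A_v|$ is even, and so that $\chi(A_v)$ is either prescribed value $\pm1$ if $|A_v|$ is odd. Alternate these values among the odd groups, in the left-to-right order of their pivots. Then
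$$\Big|\sum_{u\in U}\chi(A_u)\Big|\le1\quad\text{whenever the pivots of }U\text{ are consecutive blocks.}\tag{8}$$
Also, by (4),
$$|\chi(A_v\cap S(q))|\le6b+1\qquad\text{for all }v\text{ and }q.\tag{9}$$

**Step 5: queries on or below $\gamma$.** Let $q=(x,y)$ with $y\le\gamma(x)$ and $S(q)\neq\emptyset$. By Lemma 5(i), every node whose group meets $S(q)$ has $x$ in the interior of its slab. These nodes therefore lie on one path from the root. Let $v$ be the deepest of them.

Then $S(q)\subseteq H_v\cup E_v\cup A_v$. Since some line of $A_v$ belongs to $S(q)$, Lemma 5(i) also gives $H_v\subseteq S(q)$. Now (5), (7) and (9) give $|\chi(S(q))|=O(b)$.

**Step 6: queries above $\gamma$.** Take $s,t$ from Lemma 5(ii). Choose nodes $v_1,v_2$ whose pivots contain $s,t$, respectively. Let $v$ be their lowest common ancestor, and let $\Pi$ be the set of nodes on the path between them. Let $U$ be the set of nodes whose pivots lie strictly between $\Delta_{v_1}$ and $\Delta_{v_2}$.

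All lines local to a pivot of $U$ belong to $S(q)$, so $|U|\le|S(q)|/k$. The block $\Delta_v$ is at most $|U|+1$ positions from each $\Delta_{v_i}$. If $v_i\ne v$, the third contribution to $\mu_v$ and (3) give
$$(|U|+1)^{-2}\le\mu_v(T_{v_i})\le60\,(2/3)^{d(v,v_i)}.$$
Hence $|\Pi|=O(\log(2+|S(q)|/k))$.

Since $[s,t]\subseteq T_v$, Lemma 5(ii) shows that $S(q)$ contains $H_v$ and contains no line whose interval misses $T_v$. By (5) and (7), the lines of $H_v\cup E_v$ contribute $O(b)$ to $\chi(S(q))$. By (9), the groups of $\Pi$ contribute $O(b|\Pi|)$.

It remains to consider descendants $u\notin\Pi$ of $v$. The interior of $T_u$ misses $s$ and $t$. By Lemma 5(ii), $A_u\subseteq S(q)$ if $u\in U$, and $A_u\cap S(q)=\emptyset$ otherwise. These groups contribute $\sum_{u\in U\setminus\Pi}\chi(A_u)$, which by (8) has absolute value at most $1+|\Pi|$. Altogether, $|\chi(S(q))|=O(b|\Pi|)$. ∎

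## 5. Proof of Theorem 1

### (a) Discrepancy

Let $\mathcal L$ be any finite set of non-vertical lines. The *depth* of $\ell$ is $\min\{|S(q)|:\ell\in S(q)\}$. For $i\ge0$, let the *layer* $\mathcal L_i$ consist of the lines with depth in $(2^{i-1},2^i]$. This layer is $2^i$-shallow. Colour each layer by Proposition 6.

A set $S(q)$ of size $K$ meets only layers with $2^i<2K$. Therefore
$$|\chi(S(q))|=O\Big(\sum_{2^i<2K}2^{i/4}\log(2+K/2^i)\Big)=O(K^{1/4}).$$

Apply this to $P^+$ and $P^-$, and colour $o$ arbitrarily if $o\in P$. This proves (a) for halfplanes missing $o$. It also gives $|\chi(P)|=O(n^{1/4})$, because $\mathcal L$ itself is a set $S(q)$. A halfplane containing $o$ has at least $n/3$ points, and passing to its complement shows that its discrepancy is $O(n^{1/4})$. ∎

### (b) Approximations

We may assume that $m$ exceeds a large absolute constant. Put $P_0=P$. While $n_i=|P_i|>m$, colour $P_i$ by (a) and let $P_{i+1}$ be a smallest colour class. Then $n_i/3\le n_{i+1}\le n_i/2$. Let $Z$ be the final set.

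Fix $h$ and put $a_i=\overline{P_i}(h)$. We have
$$a_{i+1}=\frac{n_ia_i+e}{n_i+e'},\qquad |e|=O((n_ia_i)^{1/4}),\quad |e'|=O(n_i^{1/4}).$$
Hence $|a_{i+1}-a_i|=O(a_i^{1/4}n_i^{-3/4})$. Since $|z^{3/4}-1|\le|z-1|$ for $z\ge0$, it follows that
$$|a_{i+1}^{3/4}-a_i^{3/4}|=O(n_i^{-3/4}).$$
This also holds if $a_i=0$, since then $a_{i+1}=0$. Summing gives $|\overline Z(h)^{3/4}-\overline P(h)^{3/4}|\le\eta$ for some $\eta=O(m^{-3/4})$. By the mean value theorem,
$$|\overline Z(h)-\overline P(h)|\le\tfrac43\eta\big(\overline P(h)^{3/4}+\eta\big)^{1/3}=O\big(\overline P(h)^{1/4}m^{-3/4}+m^{-1}\big).$$
The ratio of this bound to $\max\{\overline P(h),p\}$ is $O((pm)^{-3/4}+(pm)^{-1})$. This is at most $\varepsilon$ when $m$ is a sufficiently large constant multiple of $1/(p\varepsilon^{4/3})$. ∎

### (c) Optimality

We use Alexander's theorem [A; M3, Chapter 6]: every nonempty finite $Y\subset[0,1]^2$ admits a halfplane $h$ with
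$$|\overline Y(h)-\operatorname{area}(h\cap[0,1]^2)|=\Omega(|Y|^{-3/4}).$$

Let $G\subset[0,1]^2$ be a grid so fine that $\overline G(h)$ is always within $\varepsilon$ of this area. Put $t=\lfloor1/p\rfloor$. For $1\le i\le t$ and small $\eta>0$, let $G_i$ be the image of $G$ under
$$(x,y)\mapsto(X,Y)=(i+\eta x,\ i^2+2i\eta x+\eta^2y).$$
The lower halfplane $y\le\alpha x+\beta$ maps to
$$Y\le2iX-i^2+\eta\alpha(X-i)+\eta^2\beta.$$
As $\eta\to0$, its boundary tends to the tangent to $Y=X^2$ at $X=i$, while $G_j$ tends to the point $(j,j^2)$. Only finitely many subsets of $G$ are involved. So for small $\eta$, the image in $G_i$ of every lower-halfplane subset of $G$ is a halfplane subset of $P=\bigcup_jG_j$.

Let $Z$ be a relative $(p,\varepsilon)$-approximation of $P$. Let $Y_i\subseteq G$ correspond to $Z\cap G_i$, and put $\lambda_i=t|Y_i|/|Z|$. On each of the subsets just described, the permitted error is at most $\varepsilon/t$. Taking all of $G_i$ gives $|\lambda_i-1|\le\varepsilon$, so $Y_i\neq\emptyset$. In general we get $|\lambda_i\overline{Y_i}(h)-\overline G(h)|\le\varepsilon$ for every lower halfplane $h$.

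Thus $|\overline{Y_i}(h)-\overline G(h)|\le2\varepsilon$ for lower halfplanes, and by complementation for all halfplanes. So $Y_i$ approximates area within $3\varepsilon$, and Alexander's theorem gives $|Y_i|=\Omega(\varepsilon^{-4/3})$. Summing over $i$ proves (c). ∎

## 6. Proof of Theorem 2

**Proposition 7.** A $k$-shallow set $\mathcal L$ of at most $n$ lines has a spanning tree in which every $S(q)$ cuts $O(\sqrt{k\log(2+n/k)})$ edges.

*Proof.* If $|\mathcal L|<3k$, use [CW]. Otherwise use Section 3, always taking a middle block as the pivot. The tree of blocks then has $O(\log(2+n/k))$ levels.

The *rank* of a line in $A_v$ is the smaller of its positions in the two orders. Divide $A_v$ into classes with ranks in $[2^j,2^{j+1})$, for $j\ge0$. Class $j$ has at most $2^{j+1}$ lines. Span each class by a tree from [CW], and join consecutive nonempty classes by single edges. To connect the groups, choose one local line of each block, and join the chosen lines of adjacent blocks.

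For a query $q=(x,y)$, put $X=\{x\}$ in case (i) of Lemma 5, and $X=\{s,t\}$ in case (ii). In both cases, lines whose intervals lie in the same component of $[-M,M]\setminus X$ are either all in $S(q)$ or all outside it. Hence only $O(1)$ edges between groups are cut. At most four pivots meet $X$, and their groups contribute $O(\sqrt k)$ cut edges.

For any other node $v$, put $a_v=\max_{z\in X}|A_v\cap B(z)|$. By (2), the intervals of lines of rank greater than $a_v$ miss $X$. They therefore lie in the same component as $\Delta_v$. So every cut edge of $A_v$ is incident to a class with $2^j\le a_v$, and there are $O(\sqrt{a_v})$ such cut edges.

By (1), $\sum_va_v\le4k$. Also, $a_v>0$ only if the interior of $T_v$ meets $X$, which happens for $O(\log(2+n/k))$ nodes. The Cauchy–Schwarz inequality finishes the proof. ∎

### (a) Upper bound

Apply Proposition 7 to each layer $\mathcal L_i$, and join consecutive nonempty layers by single edges. A set $S(q)$ of size $K\ge1$ then cuts
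$$O\Big(\sum_{2^i<2K}\Big(1+\sqrt{2^i\log(2+n/2^i)}\Big)\Big)=O\Big(\sqrt{K\log(2n/K)}\Big)$$
edges. Join the trees for $P^+$ and $P^-$, and the point $o$ if it belongs to $P$, using at most two more edges.

A halfplane with $k$ points that misses $o$ now cuts $O(\sqrt{k\log(2n/k)})$ edges. A halfplane containing $o$ has $k\ge n/3$ and cuts the same $O(\sqrt n)$ edges as its complement, so it satisfies the same bound.

Finally, shortcut a depth-first traversal of the tree to obtain a spanning path. This at most doubles every cut. In a path, a set of $k$ vertices also cuts at most $2k$ edges. ∎

### (b) Lower bound

We refine the dyadic construction of [MW], replacing each dyadic interval by a grid of intervals. Put
$$L=\min\{k,\lfloor\log(n/k)\rfloor\},\qquad g=\lfloor\sqrt{k/L}\rfloor .$$
For integers $0\le i<L$, $0\le j<2^i$ and $0\le a,a'<g$, take the open interval of *level* $i$
$$\Big(2^{-i}\big(j+\tfrac a{4g}\big),\ 2^{-i}\big(j+1-\tfrac{a'}{4g}\big)\Big).$$
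There are $g^2(2^L-1)<n$ intervals, and each $x\in[0,1]$ lies in at most $g^2L\le k$ of them.

Represent the interval $(\alpha,\beta)$ by the point $(\alpha+\beta,\alpha\beta)$. The halfplane
$$h_x=\{(X,Y):x^2-xX+Y<0\}$$
contains this point exactly when $\alpha<x<\beta$. Pad the set to $n$ points using points with $Y>X^2/4$. These lie in no $h_x$, so they represent empty intervals.

An interval of level $i$ has symmetric difference of length at least $2^{-i}/(4g)$ with every other represented interval. Within one level, this holds because the endpoints lie on a grid of that spacing. In all other cases it follows by comparing lengths, since lengths at level $i$ lie in $[2^{-i}(\frac12+\frac1{2g}),\,2^{-i}]$.

Root any spanning tree at a padding point, and choose $x\in[0,1]$ uniformly at random. The parent edge of a point of level $i$ is cut by $h_x$ with probability at least $2^{-i}/(4g)$. The expected number of cut edges is therefore at least
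$$\sum_{i<L}2^ig^2\cdot\frac{2^{-i}}{4g}=\frac{gL}4\ge\frac{\sqrt{kL}}8=\Omega(\Phi(n,k)).\qquad∎$$

## 7. Proof of Theorem 3

For part (a) we adapt the reweighting proof of Matoušek's shallow partition theorem [M1]. The change is that a range receives credit for its points that have already been placed in groups.

**Lemma 8.** Let $P\subset\mathbb R^3$ and let $1\le m\le n$ be an integer. Then $P$ has a partition into groups of size at most $m$ such that every halfspace with $K$ points contains points of only $O(K/m+\log(2n/m))$ groups.

*Proof.* We will create $O(n/m)$ groups, which handles the halfspaces containing the centerpoint. By Section 2, it suffices to treat the sets $S(q)$ for a set $\mathcal L$ of at most $n$ planes, no four of which share a point. We may assume $|\mathcal L|>m$.

We use two standard facts about $N$ planes and a parameter $1\le r\le N$.

- Space can be covered by $O(r^3)$ possibly unbounded simplices, each with interior crossed by at most $N/r$ planes [CF].
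- Only $O(r)$ such simplices are needed to cover the points having at most $N/r$ planes below them [M1].

*Test sets.* Apply the first fact so that each simplex is crossed by at most $m$ planes. Clip the simplices to a box containing representatives of all the sets $S(q)$. Let $\mathcal T$ consist of the sets $S(v)$ for the vertices $v$ of the clipped cells. Then $|\mathcal T|=O((n/m)^3)$. By convexity, each $S(q)$ is covered by $O(1)$ members of $\mathcal T$, each of size at most $|S(q)|+m+3$. It therefore suffices to prove the bound for members of $\mathcal T$.

For a probability measure $\pi$ on $\mathcal T$, let $\pi[A]$ be the measure of the members that meet $A$, and write $\pi[\ell]=\pi[\{\ell\}]$. Dualize, so that members of $\mathcal T$ become planes, and apply the second fact. As usual, weights are handled by replicating and perturbing planes. This gives an absolute constant $C\ge1$ with the following property.

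$(*)$ For $0<\rho\le1$, the set $\{\ell:\pi[\ell]\le\rho\}$ has a partition into at most $C/\rho$ parts $A$ with $\pi[A]\le C\rho$.

*Reweighting.* We remove groups of size $m$ one at a time. For $T\in\mathcal T$, let $c(T)$ count the removed groups that meet $T$, and let $r(T)$ count the removed elements of $T$. Give $T$ the weight
$$\exp\big(\eta\,c(T)-r(T)/m\big),\qquad\eta=1/(8C),$$
and let $\pi$ be the normalized weights. For $0\le a\le1$ we have $e^{\eta-a}\le1+2\eta-a/2$. So removing a group $A$ multiplies the total weight by at most
$$1+2\eta\,\pi[A]-\frac1{2m}\sum_{\ell\in A}\pi[\ell].\tag{10}$$

Suppose that $N\ge8Cm$ elements remain. There are two cases.

*Case 1.* For some $\rho\in\{1,\frac12,\frac14,\dots\}$, at least $Cm/\rho$ remaining elements satisfy $\rho/2<\pi[\ell]\le\rho$. By $(*)$, some $m$ of them form a group $A$ with $\pi[A]\le C\rho$. For this group, (10) is at most $1$.

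*Case 2.* There is no such $\rho$. Choose a power of two $\rho_0\in[4Cm/N,\,8Cm/N)$. Summing over $\rho\ge2\rho_0$ shows that at most $Cm/\rho_0\le N/4$ remaining elements have $\pi[\ell]>\rho_0$. Hence at least $Cm/\rho_0$ have $\pi[\ell]\le\rho_0$. By $(*)$, some $m$ of them form a group with $\pi[A]\le C\rho_0$. For this group, (10) is at most $1+2m/N$.

Stop when $N<8Cm$, and split the remainder into $O(1)$ groups. The sum of $m/N$ over all steps is $O(\log(2n/m))$, so the total weight at the stopping time is $(2n/m)^{O(1)}$. Thus $\eta\,c(T)\le|T|/m+O(\log(2n/m))$ for every $T\in\mathcal T$. ∎

### (a) Upper bound

Put $\Lambda=\log(2/p)$ and $s=C'\varepsilon^{-3/2}$, where $C'$ is a large constant. If $pn/\Lambda<s$, take $Z=P$. Otherwise apply Lemma 8 with $m=\lceil pn/\Lambda\rceil$, and note that $m\log(2n/m)=O(pn)$. Choose $\lambda=2^{-j}\le1$ with $s\le\lambda m<2s$.

Every $N$-point set in $\mathbb R^3$ has a colouring with halfspace discrepancy $O(N^{1/3})$ [M2]. Use this to halve each group $A$ a total of $j$ times, always keeping a smallest colour class. The successive sets satisfy $|A_i|\le m2^{-i}$. The errors $e_i=|A_i\cap h|-2^{-i}|A\cap h|$ satisfy
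$$|e_{i+1}|\le|e_i|/2+O((m2^{-i})^{1/3}).$$
Hence $|e_j|=O((\lambda m)^{1/3})$. If $h$ misses $A$, then $e_j=0$.

Let $Z$ be the union of the final sets. For a halfspace $h$ with $K$ points and for large $C'$,
$$\big||Z\cap h|-\lambda K\big|=O\big(\lambda s^{-2/3}(K+m\log(2n/m))\big)\le\tfrac\varepsilon4\lambda\max\{K,pn\}.$$
Taking $h\supseteq P$ gives $\big||Z|-\lambda n\big|\le\varepsilon\lambda n/4$. Together these inequalities show that $Z$ is a relative $(p,\varepsilon)$-approximation. Its size is $O(\lambda n)=O(s\Lambda/p)$. ∎

### (b) Lower bound

Pach, Tardos and Tóth [PTT] showed that the vertices of a rooted tree can be placed in the plane so that each root-to-leaf path, and the set of children of each internal vertex, is cut out by a disk. After lifting to a paraboloid, these sets are cut out by halfspaces in $\mathbb R^3$.

Use the complete $m$-ary tree with $m$ levels, and put $p=m/n$. A relative $(p,1/2)$-approximation $Z$ must meet every set of children. Hence some root-to-leaf path contains at least $m-1$ points of $Z$. This path has measure $p$, so $(m-1)/|Z|\le3p/2$. Since $1/p\le m^m$, we have $m=\Omega(\log(1/p)/\log\log(1/p))$, and the bound follows. ∎

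### (c) Spanning trees

For $N,k\ge2$, let
$$P=\{(i,i^2,j):1\le i\le N,\ 1\le j\le k\},\qquad n=Nk.$$
Each vertical column of $k$ points is cut out by a halfspace. Consider a spanning tree in which every column cuts fewer than $k$ edges. Then at most $N(k-1)/2\le n/2-1$ edges join different columns, so at least $n/2$ edges lie within columns. Each of these is cut by one of the $k-1$ halfspaces $\{z_3\le j\}$ with $1\le j<k$. One of these halfspaces therefore cuts more than $N/2$ edges.

So in every spanning tree, either a halfspace with $k$ points cuts at least $k$ edges, or some halfspace cuts more than $n/(2k)$ edges. For fixed $0<\eta<1$, take $k=\Theta(n^{\eta/2})$ and $n$ large. Both alternatives then violate the proposed bound. ∎

## References

[A] R. Alexander, Geometric methods in the study of irregularities of distribution, *Combinatorica* 10 (1990).

[CF] B. Chazelle and J. Friedman, A deterministic view of random sampling and its use in geometry, *Combinatorica* 10 (1990).

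[CW] B. Chazelle and E. Welzl, Quasi-optimal range searching in spaces of finite VC-dimension, *Discrete Comput. Geom.* 4 (1989).

[DEG] K. Dutta, E. Ezra and A. Ghosh, Two proofs for shallow packings, *Proc. SoCG* 2015.

[DG] K. Dutta and A. Ghosh, Size sensitive packing number for Hamming cube and its consequences, arXiv:1412.3922.

[E1] E. Ezra, Small-size relative $(p,\varepsilon)$-approximations for well-behaved range spaces, *Proc. SoCG* 2013.

[E2] E. Ezra, A size-sensitive discrepancy bound for set systems of bounded primal shatter dimension, *Proc. SODA* 2014; arXiv:1307.8139.

[H] D. Haussler, Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik–Chervonenkis dimension, *J. Combin. Theory Ser. A* 69 (1995).

[HS] S. Har-Peled and M. Sharir, Relative $(p,\varepsilon)$-approximations in geometry, *Discrete Comput. Geom.* 45 (2011); arXiv:0909.0717.

[LM] S. Lovett and R. Meka, Constructive discrepancy minimization by walking on the edges, *SIAM J. Comput.* 44 (2015).

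[M1] J. Matoušek, Reporting points in halfspaces, *Comput. Geom.* 2 (1992).

[M2] J. Matoušek, Tight upper bounds for the discrepancy of half-spaces, *Discrete Comput. Geom.* 13 (1995).

[M3] J. Matoušek, *Geometric Discrepancy*, Springer, 1999.

[MW] W. Mulzer and D. Werner, A lower bound for shallow partitions, arXiv:1201.2267.

[O] J. Obenaus, *Spanning Trees with Low (Shallow) Stabbing Number*, Master's thesis, FU Berlin and ETH Zürich, 2019.

[PTT] J. Pach, G. Tardos and G. Tóth, Indecomposable coverings, *Canad. Math. Bull.* 52 (2009).

[S] G. Smirnov, Optimal discrepancy for triangles, arXiv:2610.00375.
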